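\documentclass{compositio}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Totally real nonsolvable number fields]{Totally real nonsolvable number fields \\ of bounded root discriminant}
\author{Claude}
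\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct totally real number fields of bounded root discriminant for which the number of totally real, everywhere unramified $A_5$-extensions is exponential in the degree. This order of growth is the largest possible. The proof counts quintic extensions uniformly along a class field tower.
\end{abstract}

\maketitle\vspace*{12pt}

Modular forms are the main source of nonsolvable number fields with little ramification. Gross conjectured that every prime $p$ is the only ramified prime of some nonsolvable Galois number field. Modular forms supplied such fields in the work of Serre for $p\geq 11$, of Demb\'el\'e \cite{Dembele} for $p=2$, of Demb\'el\'e, Greenberg and Voight \cite{DGV} for $p=3,5$, and of Dieulefait \cite{Dieulefait} for $p=7$.

Two further problems are raised in \cite{DGV}. The first is to find totally real examples, which the odd Galois representations used there do not provide. The second is suggested by the small root discriminants $\delta_K=|d_K|^{1/[K:\Q]}$ of the fields found: it is to turn nonsolvable constructions into infinite families of bounded root discriminant. We study the following question, which draws on both.

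\begin{ques*}
For a Galois extension of totally real fields, is the number of nonabelian composition factors of the Galois group bounded in terms of the root discriminant?
\end{ques*}

Every infinite family of totally real fields of bounded root discriminant that we know of comes from the theorem of Golod and Shafarevich \cite{GS}, as in the work of Martinet \cite{Martinet}, Hajir and Maire \cite{HM}, and Hajir, Maire and Ramakrishna \cite{HMR}. These families are solvable over a fixed number field. Nonsolvable extensions can be placed at the bottom, as Maire does in \cite{Maire}, and real quadratic fields with an unramified $A_5$-extension are plentiful \cite{BhSieve,Kedlaya}. But each new field adjoined in this way increases the root discriminant. We show that the answer to the question is nevertheless negative, and we find the true order of growth for the group $A_5$.

\begin{thm*}
Let $A>1$ and let $P$ be a finite set of primes. There are a constant $C$ and totally real fields $K$ of arbitrarily large degree, with $\delta_K\leq C$, such that each $K$ has a totally real, everywhere unramified Galois extension $K'$ with
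\[ \Gal(K'/K)\cong A_5^{\,m},\qquad m\geq A^{[K:\Q]}, \]
and such that every prime of $P$ splits completely in $K'$.

In the other direction, there is an absolute constant $c$ such that every totally real field $K$ has at most $(c\,\delta_K^{15})^{[K:\Q]}$ totally real unramified $A_5$-extensions.
\end{thm*}

Thus $\delta_{K'}\leq C$, the degree of $K'$ is doubly exponential in that of $K$, and $K'/K$ has no abelian composition factor. The number of unramified $A_5$-extensions of $K$ is at least a fixed positive power of $|d_K|$.

The theorem does not settle the totally real question in the form posed in \cite{DGV}, where a single small prime is allowed to ramify. The ramified primes of our fields vary with $K$, and the fields do not form a tower.

The idea is as follows. Let $F$ be totally real of degree $d$, and suppose that $t$ rational primes split completely in $F$. At a tame place, the \'etale quintic algebras have total mass $7$. So a quintic extension of $F$ has about $7^{td}$ possible behaviors at the split primes. When $t$ is large compared with $\log\delta_F$, this outweighs both the cost of being totally real and the losses in the geometry of numbers. Exponentially many quintic extensions must then ramify at the same set of remaining primes, and a single extension of bounded degree absorbs all of their ramification.

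The closest earlier work is the enumeration of quintic fields by Bhargava \cite{BhDensity}, extended to an arbitrary fixed base field by Bhargava, Shankar and Wang \cite{BSW}. The local masses are those of \cite{BhMass}. These are asymptotic results over a fixed field, whereas we need a lower bound for discriminants of norm $e^{O(d)}$ as $d\to\infty$. We obtain it without reduction theory, using the orbital integrals familiar from the adelic theory of Wright and Yukie \cite{WY}. The use of split primes in a class field tower to beat constants of the form $c^d$ is borrowed from elsewhere: it appears in Lenstra's codes \cite{Lenstra}, and in the recent disproof of the unit distance conjecture (see \cite{Unit}).

Section 1 recalls the parametrization of quintic rings and proves the local estimates. Section 2 contains the uniform count. The theorem is proved in Section 3, and Section 4 describes what remains open.

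\section{A review of quintic rings}

Let $V=\Z^4\otimes\bigwedge^2\Z^5$, viewed as affine space of dimension $40$ over $\Z$. Let $H$ be the image of $\GL_4\times\GL_5$ in $\GL(V)$. It is a connected reductive $\Q$-group of dimension $40$, isomorphic to $(\GL_4\times\GL_5)/\G_m$. We use three published facts.

\begin{enumerate}
\item[(Q1)] (Sato and Kimura \cite{SK}.) There is an absolutely irreducible form $\Disc$ of degree $40$ on $V$ with $\Disc(gx)=\det(g)\Disc(x)$ for $g\in H$. The open set $V^0$ where $\Disc\neq0$ is a single orbit of $H$ over $\overline{\Q}$.
\item[(Q2)] (Bhargava \cite{BhHCL}.) For every commutative ring $R$ and every $x\in V(R)$ there is a commutative $R$-algebra $R_x$, free of rank $5$, whose structure constants are fixed integer polynomials in $x$. We normalize $\Disc$ so that $R_x$ has discriminant $\Disc(x)$. Every quintic ring over $\Z$ is isomorphic to some $\Z_x$.
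\item[(Q3)] (Wright and Yukie \cite{WY}; see also \cite{BSW}.) For a field $k$ of characteristic $0$, the map $x\mapsto k_x$ induces a bijection between $H(k)\backslash V^0(k)$ and the isomorphism classes of \'etale quintic $k$-algebras. The stabilizer of $x$ in $H(k)$ is isomorphic to $\Aut(k_x)$.
\end{enumerate}

The Jacobian of $g\mapsto gx$ at $g=1$ is a relative invariant of $x$ with character $\det$, so it is a constant multiple of $\Disc(x)$. Hence there is a bi-invariant top form $\omega$ on $H$ such that the pullback of $dx$ under $g\mapsto gx$ is $\Disc(gx)\,\omega$.

We extend $H$ to $\Z$ by taking its closure in $\GL(V)$. By spreading out, we can fix a finite set of primes $P_0\supseteq\{2,3,5\}$ such that the following hold away from $P_0$:
\begin{itemize}
\item $H$ is smooth with fibers $(\GL_4\times\GL_5)/\G_m$, and $\omega$ generates its top forms;
\item the map $H\times V^0\to V^0\times V^0$ given by $(g,x)\mapsto(gx,x)$ is finite;
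\item in each fiber, $\Disc$ is nonzero and the singular locus of $\Disc=0$ has codimension at least $2$ in $V$.
\end{itemize}

Let $k$ be $\R$ or a finite extension of $\Q_p$. In the second case let $\cO$ be its ring of integers, normalize Haar measure so that $\vol(\cO)=1$, and put $U=H(\cO)$. For $k=\R$, use Lebesgue measure and fix a compact neighborhood $U$ of $1$ in $H(\R)$ so small that
\begin{equation}\label{smallU}
|\det|\geq 1/2 \text{ on } U,\qquad \text{all entries of $g-1$ lie in $(-1,1)$ for } g\in U^{-1}U.
\end{equation}
Give $H(k)$ the measure $dg=|\omega|$. For $x\in V^0(k)$ and a measurable set $B\subseteq V(k)$, put
\[ I(x,B)=\frac{1}{\vol(U)}\int_{H(k)}1_B(gx)\,|\Disc(gx)|\,dg. \]
The change of variables $y=gx$, together with (Q3), gives
\begin{equation}\label{orbital}
I(x,B)=\frac{\#\Aut(k_x)\cdot\vol(B\cap H(k)x)}{\vol(U)}.
\end{equation}
If $p\notin P_0$ and the residue field of $k$ has $q$ elements, then
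\begin{equation}\label{volU}
\vol(U)=\frac{\#H(\F_q)}{q^{40}}=\prod_{i=1}^4(1-q^{-i})\prod_{i=2}^5(1-q^{-i})\geq 1-\frac2q.
\end{equation}

\begin{lem}\label{local}
There is an absolute constant $c_0\geq1$ with the following property. Let $k/\Q_p$ be finite with $p\notin P_0$ and residue field $\F_q$, and let $x\in V^0(k)$. Then
\[ I(x,V(\cO))\leq\begin{cases}1+c_0/q^2,&\text{if $k_x$ is unramified;}\\ c_0/q,&\text{if $k_x$ is ramified.}\end{cases} \]
\end{lem}

\begin{proof}
Partition $V(\cO)$ into the sets $B^0$, $B^1$, $B^2$ on which $\ord\Disc$ is $0$, $1$, and at least $2$, respectively. The hypersurface $\Disc=0$ has at most $40q^{39}$ points over $\F_q$, so $\vol(B^1\cup B^2)\leq 40/q$. It has $O(q^{38})$ singular points, and a proportion $1/q$ of the lifts of a smooth point lie in $B^2$. Hence $\vol(B^2)=O(q^{-2})$. By (\ref{orbital}) and (\ref{volU}), we have $I(x,B^1)=O(q^{-1})$ and $I(x,B^2)=O(q^{-2})$, with absolute constants.

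Suppose that $gx$ and $g'x$ both lie in $B^0$. Then $g'g^{-1}$ is a $k$-point of the transporter from $gx$ to $g'x$, which is finite over $\cO$. So $g'g^{-1}\in U$, and therefore $I(x,B^0)\leq1$.

Finally, if $y\in V(\cO)$ lies in the orbit of $x$, then $\cO_y$ is an order in $k_x$ of discriminant $\Disc(y)$. If $k_x$ is ramified, this excludes $y\in B^0$. If $k_x$ is unramified, then $\ord\Disc(y)$ is even, which excludes $y\in B^1$.
\end{proof}

\begin{lem}\label{types}
Let $q\notin P_0$ be prime, and let $a$ run over the isomorphism classes of \'etale quintic $\Q_q$-algebras.
\begin{enumerate}
\item[(a)] We have $\sum_a 1/\#\Aut(a)=7$.
\item[(b)] Each $a$ is the algebra of a point $x_a\in V(\Z_q)$ whose orbit $Ux_a$ is a union of residue classes modulo $q^9$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum in (a) is $1/120$ times the number of continuous homomorphisms $\Gal(\overline{\Q}_q/\Q_q)\to S_5$. These are tame because $q>5$, so they correspond to pairs $(\sigma,\tau)$ with $\sigma\tau\sigma^{-1}=\tau^q$. Since $\tau^q$ is conjugate to $\tau$, the number of choices of $\sigma$ is the order of the centralizer of $\tau$. Each of the $7$ conjugacy classes of $S_5$ therefore contributes $120$ pairs.

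For (b), choose an \'etale quintic $\Q$-algebra with completion $a$. By (Q2), its maximal order is $\Z_x$ for some $x=x_a\in V(\Z)$. By tameness, $e=\ord_q\Disc(x)\leq4$. The map $g\mapsto gx$ is a morphism of smooth $\Z_q$-schemes of the same dimension, and its Jacobian at $1$ has valuation $e$. By Hensel's lemma, $Ux$ contains $x+q^{2e+1}V(\Z_q)$. The claim follows since $U$ preserves $q^9V(\Z_q)$.
\end{proof}

\section{Quintic extensions of totally real fields of large degree}

In this section $F$ is a totally real field of degree $d$, with ring of integers $\Z_F$, different $\fd$, and root discriminant $\delta$. We regard $F$ as a subset of $\R^d$. All of our estimates may lose a factor $c^d$, but no more.

\subsection*{Lattice points in cubes}

\begin{lem}\label{cube}
Let $\fc$ be a nonzero ideal of $\Z_F$ and let $\rho\geq12\,\delta\,(N\fc)^{1/d}$. Then every translate of $[-\rho,\rho]^d$ contains at least $\rho^d/(2\,\delta^{d/2}N\fc)$ points of every coset of $\fc$.
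\end{lem}

\begin{proof}
Put $f(y)=\prod_i\max(0,1-|y_i|/\rho)$ and $\phi(u)=\min(1,(\pi u)^{-2})$. Then $\widehat f(0)=\rho^d$ and $0\leq\widehat f(\xi)\leq\rho^d\prod_i\phi(\rho\xi_i)$. The lattice $\fc$ has covolume $\delta^{d/2}N\fc$, and its dual is $\Lambda=(\fc\fd)^{-1}$. Since $0\leq f\leq1$, Poisson summation for a translate of $f$ reduces the lemma to the inequality
\begin{equation}\label{dual}
\sum_{0\neq\xi\in\Lambda}\ \prod_i\phi(\rho\xi_i)\leq\frac12.
\end{equation}
Let $s=\delta(N\fc)^{1/d}$. Every nonzero $\xi\in\Lambda$ satisfies $\prod_i|\xi_i|\geq s^{-d}$. As $\phi(u)^{1/4}\leq(\pi|u|)^{-1/2}$, we obtain
\[ \prod_i\phi(\rho\xi_i)\leq(12\pi)^{-d/2}\prod_i\phi(\rho\xi_i)^{3/4}. \]
The same norm bound shows that a half-open cube of side $1/s$ contains at most one point of $\Lambda$. Tiling $\R^d$ by such cubes gives
\[ \sum_{\xi\in\Lambda}\prod_i\phi(\rho\xi_i)^{3/4}\leq\Bigl(2+2\sum_{j\geq1}(12\pi j)^{-3/2}\Bigr)^d\leq3^d. \]
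The left side of (\ref{dual}) is thus at most $(9/(12\pi))^{d/2}<1/2$.
\end{proof}

\subsection*{A weighted count}

Fix the finite set $P$ of the main theorem. Choose two primes $p_1,p_2\notin P\cup P_0$ and put $S=P\cup P_0\cup\{p_1,p_2\}$. The constants $c_1,c_2,\dots$ below depend only on $S$.

For each $p\in S$ we fix an unramified quintic $\Q_p$-algebra $a_p$. For $p=p_1$ it is a field. For $p=p_2$ it is the product of a quadratic field and $\Q_p^3$. For all other $p\in S$ it is $\Q_p^5$.

Let $T$ be a set of $t\geq1$ primes, all greater than $13$ and none in $S$, and let $Q$ be their product. We assume that
\begin{equation}\label{split}
\text{every prime of $S\cup T$ splits completely in $F$.}
\end{equation}
Call an \'etale quintic $F$-algebra $L$ \emph{admissible} if it is totally real and $L\otimes_F F_v\cong a_p$ whenever $v\mid p\in S$. Its Galois group then contains a $5$-cycle and a transposition, so $L$ is a field and the Galois group is $S_5$. Let $\fa_L$ be the product of the primes of $F$ that ramify in $L$ and do not divide $Q$. We write $\nu(\fa)$ for the number of primes dividing an ideal $\fa$.

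\begin{prop}\label{count}
Assume \textup{(\ref{split})}. For suitable constants $c_1,c_2\geq1$ and $Z=c_1(\delta Q^9)^{40}$, we have
\[ \sum_{L}\frac{c_0^{\nu(\fa_L)}}{N\fa_L}\geq\Bigl(\frac{6^t}{c_2\,\delta^{20}}\Bigr)^d, \]
where $L$ runs over the isomorphism classes of admissible extensions with $N\fa_L\leq Z^d$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of places above $S\cup T$. Choose an \'etale quintic algebra $a_v$ at each $v\mid Q$, and put $a_v=a_p$ for $v\mid p\in S$. We first count the extensions with these completions. We write $U_v$ and $I_v$ for the objects of Section 1 over $F_v$.

\emph{Step 1: an adelic box.}
Define $B=\prod_vB_v\subseteq V(\A_F)$ as follows.

For $v\in\Sigma$, let $B_v=U_vx_{a_v}$. When $v\mid Q$, the point $x_{a_v}$ is given by Lemma \ref{types}(b). When $v\mid p\in S$, it is a fixed point of $V(\Z_p)$ with algebra $a_p$, and its orbit is compact and open. Thus $\prod_{v\in\Sigma}B_v$ is a union of residue classes modulo $n=n_0Q^9$, where $n_0$ depends only on $S$.

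For finite $v\notin\Sigma$, let $B_v=V(\cO_v)$.

The points of $V(\R)$ with algebra $\R^5$ form a nonempty open cone, so we can fix a cube $\Omega=x_0+[-1,1]^{40}$ inside it. For real $v$, let $B_v=Y\Omega$, where $Y=12\delta n$.

Let $X=V(F)\cap B$. For $x\in X$, the algebra $L=F_x$ is admissible and has the chosen completions. By (Q2), the ideal $\fa_L$ divides $\Disc(x)$. Every conjugate of $\Disc(x)$ is $O(Y^{40})$, so $N\fa_L\leq Z^d$ for a suitable $c_1$.

\emph{Step 2: the box has many points.}
The conditions at $\Sigma$ select $n^{40d}\prod_{v\in\Sigma}\vol(B_v)$ classes in $V(\Z_F/n\Z_F)$. In each class we apply Lemma \ref{cube} to each of the $40$ coordinates, with $\fc=n\Z_F$ and $\rho=Y$. This gives
\begin{equation}\label{lower}
\#X\geq2^{-40}\,(Y^{40}\delta^{-20})^d\prod_{v\in\Sigma}\vol(B_v).
\end{equation}

\emph{Step 3: each extension accounts for few points.}
Fix $x\in X$ and put $L=F_x$. By (Q3), the points of $X$ with algebra $L$ are the points $\gamma x\in B$ with $\gamma\in H(F)$. Let $\Gamma$ be the set of these $\gamma$.

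Give $H(\A_F)$ the bi-invariant measure $\prod_v dg_v/\vol(U_v)$, so that $U=\prod_vU_v$ has measure $1$. If $\gamma\in H(F)\cap U^{-1}U$, then by (\ref{smallU}) the entries of $\gamma-1$ are algebraic integers with all conjugates in $(-1,1)$, so $\gamma=1$. The sets $U\gamma$ for $\gamma\in\Gamma$ are therefore disjoint. On each of them, the function
\[ \Phi(g)=1_{UB}(gx)\prod_v|\Disc(g_vx)|_v \]
is at least $2^{-d}$, by (\ref{smallU}) and the product formula for $\Disc(\gamma x)\in F^\times$. Integrating $\Phi$, we find
\[ \#\Gamma\leq2^d\prod_vI_v(x,U_vB_v). \]
At a real place, (\ref{orbital}) bounds the factor by $O(Y^{40})$. At a finite place we have $U_vB_v=B_v$; we use (\ref{orbital}) if $v\in\Sigma$ and Lemma \ref{local} if $v\notin\Sigma$. Since $\prod_v(1+c_0/(Nv)^2)\leq\zeta(2)^{c_0d}$, we obtain
\begin{equation}\label{upper}
\#\Gamma\leq(c_3Y^{40})^d\,\frac{c_0^{\nu(\fa_L)}}{N\fa_L}\prod_{v\in\Sigma}\frac{\#\Aut(a_v)\vol(B_v)}{\vol(U_v)}.
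\end{equation}

\emph{Step 4: summing over the local algebras.}
Sum (\ref{upper}) over the extensions $L$ that arise from $X$, and compare with (\ref{lower}). The powers of $Y$ and the volumes of the $B_v$ cancel. The factors at places above $S$ are absorbed in the constant, leaving
\[ \sum_L\frac{c_0^{\nu(\fa_L)}}{N\fa_L}\geq(c_2\delta^{20})^{-d}\prod_{v\mid Q}\frac{\vol(U_v)}{\#\Aut(a_v)}. \]
Different choices of $(a_v)_{v\mid Q}$ give different extensions, so we may add these inequalities. By Lemma \ref{types}(a) and (\ref{volU}), each of the $td$ places $v\mid Q$ contributes a factor $7\vol(U_v)\geq6$.
\end{proof}

\section{Totally real nonsolvable fields of bounded root discriminant}

We now prove the main theorem. We first find many extensions with the same ramified primes, then choose the base fields, and finally remove the ramification.

\subsection*{Extensions with the same ramified primes}

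\begin{thm}\label{multiplicity}
Let $F$ be totally real and satisfy \textup{(\ref{split})}. Then there are a squarefree ideal $\fa$, prime to $S\cup T$ and with $N\fa\leq Z^d$, and totally real Galois extensions $E\subset M$ of $F$, with the following properties.
\begin{enumerate}
\item[(a)] The extension $M/F$ is tame and unramified outside $Q\fa$, and its ramification indices divide $60$.
\item[(b)] The primes of $P$ split completely in $M$.
\item[(c)] We have $[E:F]=2$ and $\Gal(M/E)\cong A_5^{\,m}$, where
\[ m\geq\Bigl(\frac{3^t}{c_4\,\delta^{21}\,(\log(\delta Q))^{c_4}}\Bigr)^d. \]
\end{enumerate}
\end{thm}

\begin{proof}
To each extension $L$ in Proposition \ref{count} attach the pair $(\fa_L,E_L)$, where $E_L/F$ is the quadratic extension inside the Galois closure of $L$. Let $m$ be the largest number of extensions attached to a single pair $(\fa,E)$.

The field $E_L$ is totally real, and its conductor divides $Q\fa_L$. By class field theory, there are at most $h_F2^{td+\nu(\fa_L)}$ possibilities for $E_L$ once $\fa_L$ is given. Every ideal class contains an ideal of norm at most $\delta^{d/2}$, so $h_F\leq\delta^d\zeta_F(2)\leq(2\delta)^d$.

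Next put $\eta=1/\log Z$. Summing over squarefree ideals, we have
\[ \sum_{N\fa\leq Z^d}\frac{(2c_0)^{\nu(\fa)}}{N\fa}\leq Z^{d\eta}\prod_v\Bigl(1+\frac{2c_0}{(Nv)^{1+\eta}}\Bigr)\leq e^d\zeta(1+\eta)^{2c_0d}\leq\bigl(e(1+\log Z)^{2c_0}\bigr)^d. \]
Proposition \ref{count} now gives
\[ m\,\bigl(2\delta\cdot2^t\cdot e(1+\log Z)^{2c_0}\bigr)^d\geq\Bigl(\frac{6^t}{c_2\delta^{20}}\Bigr)^d. \]
Since $\log Z=O(\log(\delta Q))$, this is the bound in (c).

The subgroups of index $5$ in $S_5$ are conjugate, so the $m$ extensions attached to $(\fa,E)$ have distinct Galois closures. These closures are distinct $A_5$-extensions of $E$. As $A_5$ is simple and nonabelian, their compositum $M$ has group $A_5^{\,m}$ over $E$.

The group $\Gal(M/F)$ embeds in $S_5^{\,m}$, which has exponent $60$. By admissibility, $M/F$ is unramified above $2$, $3$ and $5$. So its inertia groups are tame, hence cyclic, of order dividing $60$. The remaining claims follow from admissibility and the definition of $\fa_L$.
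\end{proof}

\subsection*{The base fields}

We use the Golod--Shafarevich criterion with split primes \cite[\S5]{TV}, in the following case. Let $k$ be a real quadratic field and $W$ a finite set of prime ideals of $k$. Suppose that the quotient of the class group by the classes of $W$ has $2$-rank at least $2+2\sqrt{\#W+3}$. Then $k$ has an infinite totally real unramified pro-$2$ extension in which every prime of $W$ splits completely.

\begin{lem}\label{tower}
For every $A'>1$ there are a set $T$, a number $\delta$, and totally real fields $F$ of arbitrarily large degree and root discriminant $\delta$ that satisfy \textup{(\ref{split})}, such that
\[ 3^t\geq A'c_4\,\delta^{21}(\log(\delta Q))^{c_4}. \]
\end{lem}

\begin{proof}
Let $r$ be large, and let $\ell_1,\dots,\ell_r$ be the first $r$ primes congruent to $1$ modulo $8\prod_{p\in S}p$. Their product $D$ satisfies $\log D=O(r\log r)$.

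Put $t=\lfloor r^2/10\rfloor$. Let $T$ consist of the least prime in each of the classes $1+jD$ modulo $D^2$, for $1\leq j\leq t$. These primes are distinct and greater than $D$. By Linnik's theorem \cite[Theorem 18.1]{IK} they are at most $D^{O(1)}$, so $\log Q=O(r^3\log r)$.

Let $k=\Q(\sqrt D)$. The field $\Q(\sqrt{\ell_1},\dots,\sqrt{\ell_r})$ is totally real and unramified over $k$, with group $(\Z/2\Z)^{r-1}$. By quadratic reciprocity, every prime of $S\cup T$ splits completely in it. Let $W$ be the set of primes of $k$ above $S\cup T$. Then $\#W=2t+2\#S$, so $r-1\geq2+2\sqrt{\#W+3}$ for large $r$.

We take for $F$ the finite layers of the resulting infinite extension. They have root discriminant $\delta=\sqrt D$. The logarithm of the left side of the required inequality has order $r^2$, while that of the right side is $O(r\log r)$.
\end{proof}

\subsection*{Removing the ramification}

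\begin{proof}[Proof of the existence statement in the main theorem]
Apply Lemma \ref{tower} with $A'=2A^{120}$. From now on $T$, $\delta$ and $Z$ are fixed, and \emph{bounded} means bounded independently of the layer $F$. Theorem \ref{multiplicity} provides $\fa$, $E$ and $M$, with $m\geq(2A^{120})^d$.

Let $f_0(X)=\prod_{i=1}^{60}(X-i)$. We look for a monic polynomial $f\in\Z_F[X]$ of degree $60$ that is Eisenstein at every prime dividing $Q\fa$. At the places above $P$ we require $f$ to be close enough to $f_0$ to split completely. These are congruence conditions on the coefficients modulo an ideal $\fc$, and $(N\fc)^{1/d}$ is bounded. Fix a bounded $\rho\geq12\delta(N\fc)^{1/d}$.

By Lemma \ref{cube}, for any $R\geq1$ there is such an $f$ whose coefficients, at every real place, are within $\rho$ of those of $R^{60}f_0(X/R)$. The coefficients of $R^{-60}f(RX)$ are then within $\rho/R$ of those of $f_0$. Take $R$ to be a large absolute multiple of $\rho$. Then, at every real place, all roots of $f$ are real and lie in $(0,61R)$.

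Let $\theta$ be a root of $f$. The field $F(\theta)$ is totally real, and it is totally ramified of degree $60$ at each prime dividing $Q\fa$. Bounding the discriminant of $f$ gives $\delta_{F(\theta)}\leq\delta\,(61R)^{59}$.

Put $K=E(\theta)$. This field is totally real and $d\leq[K:\Q]\leq120d$. Since $\delta_E\leq\delta\sqrt{QZ}$, the root discriminant $\delta_K\leq\delta_E\,\delta_{F(\theta)}$ is bounded. The field $MK$ is totally real and the primes of $P$ split completely in it. By Theorem \ref{multiplicity}(a) and Abhyankar's lemma, $MK/K$ is unramified.

The group $G=\Gal(MK/K)$ has index at most $60$ in $\Gal(M/E)=A_5^{\,m}$. Its normal core is the product of $m-j$ of the factors, where $A_5^{\,j}$ embeds in $S_{60}$; in particular $j\leq60$. The projection of $G$ to these $m-j$ factors is surjective. It defines a field $K'$ between $K$ and $MK$ with $\Gal(K'/K)\cong A_5^{\,m-j}$. For large $d$,
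\[ m-j\geq(2A^{120})^d-60\geq A^{[K:\Q]}. \qedhere \]
\end{proof}

\subsection*{The upper bound}

\begin{proof}[Proof of the upper bound in the main theorem]
Let $K$ be totally real of degree $n$, and put $\rho=12\delta_K$. A totally real unramified $A_5$-extension of $K$ is the Galois closure of a totally real quintic extension $L/K$ with $\delta_L=\delta_K$.

By Lemma \ref{cube}, at least $\frac12(12\delta_K^{1/2})^{5n}$ integers of $L$ have all their conjugates in $[-\rho,\rho]$. A half-open unit cube in $\R^n$ contains at most one point of $\Z_K$, so at most $(2\rho+1)^n$ of these integers lie in $K$. The first number is the larger, so one of them generates $L$ over $K$.

The coefficient of $X^{5-j}$ in its minimal polynomial is an integer of $K$ whose conjugates have absolute value at most $10\rho^j$. The number of such polynomials is at most $\prod_{j=1}^5(21\rho^j)^n=(21^5\cdot12^{15}\,\delta_K^{15})^n$.
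\end{proof}

\section{A totally real nonsolvable number field ramified only at $p$?}

Totally real nonsolvable fields ramified at a single prime exist for some large primes, such as $p=1951$ \cite{DM}. For the small primes considered in \cite{DGV} the question remains open, and our argument meets two obstacles there.

The first is the ideal $\fa$ of Theorem \ref{multiplicity}. It comes from the pigeonhole principle, and we control only its norm. Suppose that one could take $\fa=\Z_F$ in infinitely many layers of the tower. Then a single totally real, tamely and finitely ramified extension of $\Q$ would have infinitely many composition factors $A_5$. We do not know whether such an extension exists.

The second is the supply of split primes. The gain in Proposition \ref{count} comes from many tame places of degree one. A cyclotomic field of $p$-power conductor has a single place above $p$, and its root discriminant grows with its degree.

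Finally, the group $A_5$ enters because $\Disc$ has degree equal to $\dim V$. This is what gives each extension the weight $1/N\fa_L$, whose sum over ideals grows only logarithmically. An analogue of Proposition \ref{count} for another nonsolvable group, with the same weight, would be the natural first step toward other simple composition factors.

\end{document}
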